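\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diff}{\operatorname{Diff}}

\begin{document}

\title[Finite equivalence relations on arbitrary algebraic spaces]
{Quotients by finite equivalence relations\\ on arbitrary algebraic spaces}
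\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

If a finite group acts on a ring $A$, then $A$ is integral over the
invariants. This needs no assumption on $A$, because every element has a
characteristic polynomial. The same mechanism produces quotients by finite,
locally free groupoids in great generality \cite{sga3, ryd13}.

For a finite equivalence relation $R\rightrightarrows X$ that is not flat
there is no characteristic polynomial, and in characteristic 0 there may be
no quotient. Koll\'ar proved that $X/R$ does exist if $X$ is essentially of
finite type over a Noetherian $\f_p$-scheme \cite[Thm.6]{kol12}. For $X$
separated and of finite type over an excellent scheme, Witaszek showed that
$X/R$ exists as soon as it exists over $\q$ \cite[Thm.1.4]{wit22}. Both
proofs use normalization and induction on the dimension.

In this note we remove all assumptions on $X$ from these theorems. For
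Noetherian spaces we then determine exactly when the quotient map is finite,
and we identify the obstruction in characteristic 0.

\section{Definitions and main results}

Algebraic spaces are those of \cite{stacks}; they need not be
quasi-separated. Geometric points take values in algebraically closed fields.

\begin{defn}[Finite relations]\label{rel.defn}
A pair of morphisms $\bar R\rightrightarrows X$, with $\bar R$ reduced, is a
{\it set theoretic equivalence relation} if, for every reduced scheme $T$,
the map $\bar R(T)\to X(T)\times X(T)$ is injective and its image is an
equivalence relation, denoted by $\sim$.

By a {\it finite relation} on $X$ we mean a pair of finite morphisms
$\sigma_1,\sigma_2:R\rightrightarrows X$ together with a surjection, over
$X\times X$, from $\red R$ to a set theoretic equivalence relation $\bar R$
whose two projections are integral. Neither $X$ nor $R$ has to be reduced.
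The equivalence classes of geometric points are finite. The definition is
designed to cover the following two cases.
\begin{enumerate}
\item $R$ is a finite, scheme theoretic equivalence relation, or a finite,
set theoretic one as in \cite[Defn.2.1--4]{kol12}. Then $\bar R=\red R$.
\item $X$ is separated over a scheme $S$, the $\sigma_i$ are finite
$S$-morphisms and the image of $R$ is an equivalence relation on geometric
points. Then $\bar R$ is the reduced image of $R$ in $X\times_SX$. This
includes finite group actions and finite groupoids.
\end{enumerate}
When $X=\spec A$ is affine, we always write
$$
R=\spec \Gamma,\qquad \delta:=\sigma_1^*-\sigma_2^*:A\to \Gamma
\qtq{and} B:=\ker\delta .
$$
\end{defn}

\begin{defn}[Integral and geometric quotients]\label{quot.defn}
An integral, surjective morphism of algebraic spaces $q:X\to Y$ such that
$q\sigma_1=q\sigma_2$ is an {\it integral quotient} if
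\begin{enumerate}
\item the geometric fibers of $q$ are the equivalence classes, and
\item $\o_Y$ is the kernel of
$\sigma_1^*-\sigma_2^*:q_*\o_X\to (q\sigma_1)_*\o_R$.
\end{enumerate}
An integral quotient is categorical (\ref{descent.lem}.2), and we denote it by
$X/R$. It is a {\it geometric quotient} if $q$ is finite. Since a finite
categorical quotient satisfies (2), this agrees with \cite[Defn.4]{kol12}.
\end{defn}

Our main result is the following. We write $X_\q:=X\times\spec\q$.

\begin{thm}\label{main.thm}
Let $X$ be any algebraic space and $R\rightrightarrows X$ a finite relation.
The integral quotient $X/R$ exists iff $X_\q/R_\q$ exists. In particular,
$X/R$ exists for every algebraic space $X$ over $\f_p$.
\end{thm}

In this generality $q$ need not be finite, and it is not enough to assume
that the $\sigma_i$ are integral; see Section \ref{exmp.sec}. If $R$ is a
relation over a Noetherian scheme $S$ and $X$ is of finite type over $S$, then
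$q$ is finite and $X/R$ is of finite type by \cite[Thm.41]{kol12}. Thus
Witaszek's theorem holds without excellence and without separatedness.

Applied to infinite products of rings, (\ref{main.thm}) also says something
about varieties. It gives a substitute for the characteristic polynomial,
whose degree does not depend on the dimension or the singularities of $X$.

\begin{cor}\label{uniform.cor}
For every $n$ and every prime $p$ there is an $N(n,p)$ with the following
property. Let $\spec\Gamma\rightrightarrows\spec A$ be a groupoid of
$\f_p$-schemes, for instance a scheme theoretic equivalence relation, such
that the $A$-module $\Gamma$ is generated by $n$ elements. Then every element
of $A$ satisfies a monic equation of degree $N(n,p)$ over $B$.
\end{cor}

For Noetherian spaces, the finiteness of $q$ depends only on the residue
fields. (These are computed after passing to an \'etale cover of $X/R$ by a
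scheme.)

\begin{thm}\label{finite.thm}
Let $R\rightrightarrows X$ be a finite relation with integral quotient
$q:X\to X/R$. If $X$ is locally Noetherian, the following are equivalent.
\begin{enumerate}
\item $q$ is finite, that is, $X/R$ is a geometric quotient.
\item The extension $k(x)/k(q(x))$ is finite for every $x\in X$.
\item $\Omega_{k(x)/k(q(x))}$ is finite dimensional for every $x\in X$.
\end{enumerate}
\end{thm}

Combining the two theorems gives the following.

\begin{cor}\label{charp.cor}
Let $S$ be an $\f_p$-scheme, $X$ a locally Noetherian algebraic space over
$S$ and $R\rightrightarrows X$ a finite relation over $S$. If
$\Omega_{k(x)/S}$ is finite dimensional for every $x\in X$, then the geometric
quotient $X/R$ exists. \qed
\end{cor}

This contains \cite[Thm.6]{kol12} and its variant for spaces with finite
Frobenius \cite[Rem.7]{kol12}. It also applies whenever
$[k(x):k(x)^p]<\infty$ for every $x$, although such an $X$ need not be
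excellent, or even have finite normalization. For finite groups, Fogarty
\cite{fog80} gave a criterion in terms of the differentials of the whole ring;
see also \cite[Prop.23]{kol12}.

It remains to understand characteristic 0. Here the obstruction is a vector
field on a subvariety, along which every invariant function is forced to be
constant.

\begin{defn}[Vertical derivations]\label{vert.defn}
Fix an algebraically closed field $K$ of characteristic 0. For an algebraic
space $T$ and $y\in T(K)$, let $\diff_y(T)$ be the space of differential
operators (over $\z$) from the \'etale local ring $\o_{T,y}$ to $K$.
Equivalently, these are the linear forms on the local ring of $T\times\spec K$
at $y$ that vanish on a power of the maximal ideal. This space is covariant in
$(T,y)$ and is unchanged by \'etale maps. Set
$\diff(T):=\bigoplus_{y\in T(K)}\diff_y(T)$.

For $x\in X(K)$, a derivation $v:k(x)\to K$ of the residue field defines an
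element of $\diff_x(X)$. We call $v$ {\it vertical} if this element is in the
image of
$$
\sigma_{1*}-\sigma_{2*}:\diff(R)\to\diff(X).
$$
If $X=\spec A$ then, by the Chinese remainder theorem, this means that there
is a $P\in\diff(R)$ such that
$$
v\bigl(a(x)\bigr)=P(\delta a)\qtq{for every $a\in A$.}
\eqno{(\ref{vert.defn}.1)}
$$
\end{defn}

\begin{thm}\label{char0.thm}
Let $R\rightrightarrows X$ be a finite relation and assume that $X_\q$ is
locally Noetherian. Then $X/R$ exists iff every vertical derivation is zero.
\end{thm}

This criterion fails if $X_\q$ is not locally Noetherian
(\ref{nonnoeth.exmp}), and we do not have a replacement for it in that case.

The identity (\ref{vert.defn}.1) has finite order, so it can be reduced modulo
primes. Consequently, the quotients in positive characteristic detect whether
there is a quotient in characteristic 0.

\begin{thm}\label{family.thm}
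Let $S$ be an integral Noetherian scheme whose generic point $\eta$ has
characteristic 0. Let $X$ be of finite presentation over $S$ and
$R\rightrightarrows X$ a finite relation over $S$. There is a dense open
$S^0\subset S$ with the following properties.
\begin{enumerate}
\item If $X_\eta/R_\eta$ exists then $X_s/R_s$ exists for every $s\in S^0$.
The maps $X_s\to X_s/R_s$ have separable residue field extensions and fibers
of uniformly bounded length.
\item If $X_\eta/R_\eta$ does not exist, then $X_s/R_s$ does not exist for any
$s\in S^0$ of characteristic 0, and $X_s\to X_s/R_s$ has an inseparable
residue field extension for every $s\in S^0$ of positive characteristic.
\end{enumerate}
\end{thm}

For instance, if $S=\spec\z$, then $X/R$ exists iff there are infinitely many
primes $p$ such that all fibers of $X_{\f_p}\to X_{\f_p}/R_{\f_p}$ have length
$<p$. By Noetherian induction, the existence of the quotient is also a
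constructible condition in families over $\q$.

Section \ref{basic.sec} deals with \'etale localization. In Section
\ref{chart.sec} we find a stratification that replaces the dimension in the
inductive plan of \cite[30]{kol12}, and we use it to reduce all questions to
the affine case. Then (\ref{main.thm}) and (\ref{uniform.cor}) are proved in
Section \ref{mixed.sec}, (\ref{finite.thm}) and (\ref{char0.thm}) in Section
\ref{noeth.sec}, and (\ref{family.thm}) in Section \ref{family.sec}.

\section{Examples}\label{exmp.sec}

The quotient of a Noetherian $\f_p$-scheme by $\z/p$ need not be finite, as
shown by Nagata and Nagarajan; see \cite[Exmps.12--13]{kol12}. So the
conclusion of (\ref{main.thm}) cannot be strengthened. The next example shows
that the finiteness of the $\sigma_i$ is needed, even on a regular curve.

\begin{exmp}\label{integral.exmp}
Set $k:=\f_p(u_1,u_2,\dots)$ and $A:=k[t]$. Let $\tau_i$ be the automorphism
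of $k$ that interchanges $u_i$ and $u_{i+1}$. Let
$\Gamma\subset A\times\prod_{i\geq 1}k$ consist of those $(f,(c_i))$ for which
$c_i=f(u_{i+2})$ for $i\gg 1$, and set
$$
\sigma_1^*f:=\bigl(f,(f(u_{i+2}))\bigr)\qtq{and}
\sigma_2^*f:=\bigl(f,(\tau_i(f(u_{i+2})))\bigr).
$$
This makes sense since $\tau_i$ fixes $f(u_{i+2})$ for $i\gg1$. Over either
copy of $A$, the ring $\Gamma$ is generated by the idempotents $e_i$ of the
factors $k$, so both projections are integral. The formulas
$\delta u_1=(u_1-u_2)e_1$ and
$\delta u_i=(u_i-u_{i-1})e_{i-1}+(u_i-u_{i+1})e_i$ show that
$R\to X\times X$ is a closed embedding. It consists of the diagonal and of the
graphs of the involutions $\tau_i$ on the closed points $(t=u_{i+2})$. Thus $R$
is a set theoretic equivalence relation whose classes have at most 2 elements.

If $u_n$ is the last variable that occurs in the coefficients of $f$, then
$\tau_n$ does not fix $f(u_{n+2})$. Hence $B=\f_p[t]$. An integral quotient
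would be affine by (\ref{etale.say}.3), so there is none.
\end{exmp}

\begin{exmp}
In \cite[Exmp.11]{kol12}, two copies of $\a^3_{xyz}$ are glued by identifying
$(u,w^2,w^3)$ in the first with $(u+w,w^2,w^3)$ in the second. For any pair of
functions $f_1,f_2$ we have
$$
\frac{\partial f_2}{\partial x}(u,0,0)=
\frac{\partial}{\partial w}\Big|_{w=0}
\bigl(f_2(u+w,w^2,w^3)-f_1(u,w^2,w^3)\bigr).
$$
So, in characteristic 0, $\partial/\partial x$ is a vertical derivation at the
generic point of the $x$-axis. In characteristic $p$ the same identity shows
that the quotient map is inseparable along this axis.
\end{exmp}

\begin{exmp}\label{nonnoeth.exmp}
Set $M:=\q[x,x^{-1},y]/\q[x,y]$ and $A:=\q[x,y]\oplus M$ with $M^2=0$. Take
$\Gamma:=A$, let $\sigma_1$ be the identity and set
$\sigma_2^*(f,m):=(f,m+x^{-1}\partial f/\partial y)$. Then
$B=\bigl(\q+x\q[x,y]\bigr)\oplus M$, so $y$ is not integral over $B$ and there
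is no quotient. On the other hand, $M$ is supported on $(x=0)$ and $M=xM$.
Thus every $P\in\diff(R)$ vanishes on $M\supset\delta(A)$, and every vertical
derivation is zero.
\end{exmp}

\section{Basic results}\label{basic.sec}

In this section we adapt the method of fixed point reflecting covers, due to
Deligne and developed in \cite{kol97, ryd13}, to finite relations.

\begin{say}[\'Etale spaces]\label{etale.say}
We identify algebraic spaces that are \'etale over $T$ with sheaves of sets on
the \'etale site of $T$. The stalk $W_t$ is the set of lifts of the geometric
point $t$. We use the following facts about an integral morphism
$\pi:T'\to T$.
\begin{enumerate}
\item $\pi_*$ commutes with base change \cite[VIII.5.6]{sga4}. Thus, if the
geometric fibers are finite, then $(\pi_*W)_t=\prod_{\pi(t')=t}W_{t'}$.
\item If $\pi$ is surjective, then \'etale $T$-spaces are equivalent to
\'etale $T'$-spaces with descent data \cite[VIII.9.4]{sga4}.
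\item If $\pi$ is surjective and $T'$ is affine, then $T$ is affine
\cite[Thm.8.1]{ryd15}.
\end{enumerate}
Let $W,W'$ be \'etale over $T$. A family of maps $W_t\to W'_t$, one for each
geometric point, is called {\it continuous} if it comes from a (necessarily
unique) morphism $W\to W'$. By (2), continuity can be checked after pulling
back by an integral surjection.
\end{say}

\begin{defn}\label{chart.defn}
Let $R\rightrightarrows X$ be a finite relation. An {\it $R$-\'etale space} is
an \'etale morphism $W\to X$ together with bijections $\tau_{xy}:W_x\to W_y$
for $x\sim y$ that satisfy $\tau_{yz}\tau_{xy}=\tau_{xz}$ and are continuous
over $R$, or, equivalently, over $\bar R$. Then
$R_W:=\sigma_1^*W\cong\sigma_2^*W$ is a finite relation on $W$, and each class
in $W$ maps bijectively to a class in $X$. A {\it chart} is an $R$-\'etale
space that is an affine scheme.

The map $\diff(R)\to\diff(X)$ is a direct sum over the classes in $X(K)$, and a
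summand does not change when the class is lifted to $W$. Thus vertical
derivations can be computed on charts.
\end{defn}

\begin{lem}\label{descent.lem}
Let $R\rightrightarrows X$ be a finite relation.
\begin{enumerate}
\item If $q:X\to Y$ is an integral quotient, then $V\mapsto X\times_YV$ is an
equivalence between \'etale $Y$-spaces and $R$-\'etale spaces, and $V$ is an
integral quotient of $X\times_YV$.
\item An integral quotient is a coequalizer of $\sigma_1,\sigma_2$ in the
category of algebraic spaces.
\item If $W\to X$ is $R$-\'etale and surjective and $W/R_W$ exists, then $X/R$
exists.
\end{enumerate}
\end{lem}

Proof. The morphism $R\to X\times_YX$ is finite and surjective, so a family
$\tau$ as in (\ref{chart.defn}) is the same as a descent datum for $q$. Thus (1)
follows from (\ref{etale.say}.2) and flat base change.

Let $f:X\to T$ satisfy $f\sigma_1=f\sigma_2$. If $T'\to T$ is \'etale then
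$X\times_TT'$ is $R$-\'etale, hence it descends to an \'etale $Y$-space
$Y_{T'}$. This functor preserves fiber products and coverings. If $T'$ is affine
then, by (\ref{quot.defn}.2), $X\times_TT'\to T'$ factors uniquely through
$Y_{T'}$. The resulting maps $Y_{T'}\to T$ agree on overlaps, so they glue to a
unique factorization of $f$ through $Y$. This proves (2).

For (3), let $W_j$ be the $j$-fold fiber power of $W$ over $X$. Each projection
$W_j\to W$ is $R_W$-\'etale. By (1) and (2), $W_j$ has a quotient $Y_j$, each
projection $Y_j\to Y_1$ is \'etale with pull-back $W_j\to W$, and
$Y_3=Y_2\times_{Y_1}Y_2$. So $Y_2\rightrightarrows Y_1$ is an \'etale groupoid.
Two geometric points of $W_2$ are equivalent iff both of their coordinates are.
Hence the unramified morphism $Y_2\to Y_1\times Y_1$ is injective on geometric
points, and so it is a monomorphism. Thus $Y:=Y_1/Y_2$ is an algebraic space, and
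we get a morphism $X\to Y$ whose pull-back to $Y_1$ is $W\to Y_1$. The
conditions (\ref{quot.defn}) are \'etale local on $Y$. \qed

\section{Reduction to the affine case}\label{chart.sec}

Here $R\rightrightarrows X$ is an arbitrary finite relation. The results hold in
every characteristic, whether or not there is a quotient.

\begin{defn}
A locally closed, invariant subset $U\subset X$ is {\it uniform} if all classes
in $U$ have the same number of elements and the diagonal is open in
$\bar R|_U$. A {\it stratification} of length $m$ is a chain of closed, invariant
subsets $X=Z_0\supset\cdots\supset Z_m=\emptyset$ such that every
$Z_i\setminus Z_{i+1}$ is uniform. A stratification pulls back to a
stratification of any $R$-\'etale space.
\end{defn}

For scheme theoretic groupoids one can stratify by Fitting ideals, see
\cite[Tag 0AB8]{stacks}. In our case these are not invariant, and we use a
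weighted count instead.

\begin{lem}\label{strat.lem}
$X$ is an increasing union of open, invariant subsets that have stratifications.
In particular, a quasi-compact $X$ has a stratification.
\end{lem}

Proof. For a geometric point $y$, let $\mu(y)$ be the total length of the
geometric fiber $\sigma_1^{-1}(y)\subset R$ at those points $r$ where
$\sigma_2(r)=y$. Consider the invariant function
$$
\Phi(x):=\sum_{y\sim x}3^{\mu(y)}.
$$

Fix $x$. The first projection $\bar R\to X$ is integral with finite geometric
fibers. Hence $x$ has an affine \'etale neighborhood $(T,t_0)$ such that
$$
T\times_X\bar R=\coprod_{y\sim x}T_y,
$$
where $(t_0,y)$ is the only point of $T_y$ over $t_0$. Here we write geometric
points of $T\times_X\bar R$ as pairs $(t,y')$, where $y'$ is equivalent to the
image of $t$. We may assume that the diagonal section lies in $T_x$.

The points of the finite $T_y$-scheme $T_y\times_{X,\sigma_1}R$ are the triples
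$(t,y',r)$ such that $(t,y')\in T_y$ and $\sigma_1(r)=y'$. The condition
$(t,\sigma_2(r))\in T_y$ defines an open and closed subscheme $R_y$, whose fiber
over $(t_0,y)$ has length $\mu(y)$. By the Nakayama lemma, and since $T_y\to T$
is closed, we can shrink $T$ so that every fiber of $R_y\to T_y$ has length
$\leq\mu(y)$.

Let $(t,y_1),\dots,(t,y_a)$ be the points of $T_y$ over a geometric point $t$.
The fiber of $R_y$ over $(t,y_i)$ has length at least $\mu(y_i)+a-1$. Therefore
$$
\sum_{i=1}^a3^{\mu(y_i)}\leq a3^{1-a}\cdot 3^{\mu(y)}.
$$
Note that $a3^{1-a}<1$ unless $a=1$. Summing over $y$, we get that
$\Phi(t)\leq\Phi(x)$, and if equality holds then each $T_y$ has exactly one point
over $t$.

So $\Phi$ is upper semicontinuous. Over a level set of $\Phi$, the diagonal is
open in $\bar R$, and the size of the classes is locally constant and at most
$\Phi$. Thus every level set is a finite disjoint union of relatively open,
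uniform subsets, and each open set $(\Phi<c)$ has a stratification. \qed

\begin{say}[Ordering the classes]\label{cover.say}
The following is a variant of the construction in \cite[Lem.21]{kol12}. Let
$Z\subset X$ be closed and invariant. Assume that $U:=X\setminus Z$ is uniform,
with classes of size $n$.

Let $X^{[j]}$ be the reduced space whose points, with values in reduced schemes,
are the $j$-tuples of equivalent points of $X$. It is the reduction of the
$(j-1)$-fold fiber power of $\bar R\to X$. The group $G:=S_n$ acts on $X^{[n]}$.
Let $X'\subset X^{[n]}$ consist of all tuples in $Z$ and of the tuples of $n$
distinct points in $U$. By uniformity $X'$ is closed; we give it the reduced
structure. The first projection $\pi:X'\to X$ has the following properties.
\begin{enumerate}
\item $\pi$ is integral and surjective, and $\pi\circ g\sim\pi$ for $g\in G$.
\item If $x',x''$ lie over $U$, then $\pi(x')\sim\pi(x'')$ iff $x''\in Gx'$.
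\end{enumerate}

The fixed locus of $g\in G$ maps to $X'$ by a monomorphism which is locally of
finite type. Its reduction is given by the conditions $x_i=x_{g(i)}$, and these
are closed since $\bar R\to X$ is separated. So the fixed locus is a closed
subspace, and the action has finite stabilizer. By the theorem of Deligne and
Rydh \cite[Thm.5.3]{ryd13}, there is a $G$-invariant, integral surjection
$\rho:X'\to Y'$ to an algebraic space whose geometric fibers are the orbits.
\end{say}

\begin{prop}\label{chart.prop}
Every geometric point $x$ of $X$ lifts to a chart.
\end{prop}

Proof. By (\ref{strat.lem}) we may assume that $X$ has a stratification, and we
use induction on its length $m$. Apply (\ref{cover.say}) to $Z:=Z_1$. Set
$Z':=\pi^{-1}(Z)$ and $\bar Z:=\rho(Z')$. We give $Z,Z',\bar Z$ the reduced
structures and denote the restricted relation on $Z$ by $R_Z$.

Let $W_Z\to Z$ be $R_Z$-\'etale. Since $G\times Z'\to Z'\times_{\bar Z}Z'$ is a
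finite surjection, the bijections $\tau$ give a descent datum on $\pi^*W_Z$ for
$Z'\to\bar Z$. Thus $\pi^*W_Z$ descends to an \'etale space
$\bar W_Z\to\bar Z$, which is affine if $W_Z$ is.
\medskip

{\it Step 1.} We find a chart $W_Z$ of $Z$, an affine scheme $V$ that is \'etale
over $Y'$ and an isomorphism $V|_{\bar Z}\cong\bar W_Z$, such that the points of
$\rho(\pi^{-1}(x))$ lift to $V$.

If $x\notin Z$, take $W_Z=\emptyset$ and choose $V$ over $Y'\setminus\bar Z$.
Assume that $x\in Z$. Choose an \'etale morphism $V_1\to Y'$ with $V_1$ affine,
together with a lift to $V_1$ of each of the finitely many points $\rho(z')$ where
$\pi(z')\sim x$. Set $F:=V_1|_{\bar Z}$. Let $p_1,p_2$ be the projections of
$\bar R_Z$ and consider the sheaf
$$
H:=p_{1*}p_2^*\pi_*\rho^*F\qtq{on $Z$, with stalks}
H_z=\prod_{\pi(z')\sim z}F_{\rho(z')}.
$$
The stalk depends only on the class of $z$. These identifications are continuous
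since, by (\ref{etale.say}.1), both $p_1^*H$ and $p_2^*H$ are the push forward of
$p_3^*\pi_*\rho^*F$ by $p_{12}:Z^{[3]}\to\bar R_Z$. So $H$ is $R_Z$-\'etale.

Restriction to the diagonal and adjunction give a morphism
$\theta:\pi^*H\to\rho^*F$, which over $z'$ is the projection to the factor indexed
by $z'$. The locus where $\theta$ does not commute with $G$ is closed. Its image
in $H$ is closed, and so is the saturation of this image. The complement $H^0$ is
open and invariant, and it consists of the families $(f_{z'})$ such that
$f_{gz'}=f_{z'}$ for all $g$ and $z'$. Our lifts define a point of $H^0_x$.

Since $H^0$ has a stratification of length $m-1$, this point lifts to a chart
$W_Z$ of $H^0$, which is also a chart of $Z$. Now $\theta$ descends to an \'etale
morphism of affine schemes $\bar W_Z\to F$. As $F$ is closed in $V_1$, this is the
restriction of an \'etale morphism of affine schemes $V\to V_1$
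\cite[Tag 04D1]{stacks}.
\medskip

{\it Step 2.} Set $W':=\rho^*V$; it is affine and $W'|_{Z'}\cong\pi^*W_Z$. For
$\pi(x')\sim\pi(x'')$ we define $\tau':W'_{x'}\to W'_{x''}$ as follows. Over $U$ we
have $\rho(x')=\rho(x'')$, and we take the identity of $V_{\rho(x')}$. Over $Z$ we
take the bijection given by $W_Z$. If $x''\in Gx'$ then the latter is again the
identity of $V_{\rho(x')}$, by the construction of $\bar W_Z$.

The family $\tau'$ is transitive. It is continuous over
$R':=X'\times_X\bar R\times_XX'$ since it is continuous after pulling back by the
finite surjection
$$
(G\times X')\amalg\bigl(Z'\times_Z\bar R_Z\times_ZZ'\bigr)\to R'.
$$
Restricted to pairs with $\pi(x')=\pi(x'')$, it is a descent datum for $\pi$. Thus
$W'=\pi^*W$ for an \'etale $W\to X$, and $W$ is affine by (\ref{etale.say}.3). By
transitivity, $\tau'$ comes from a family $\tau$ on $W$, which is continuous since
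$R'\to\bar R$ is an integral surjection. So $W$ is a chart and
$W_x\neq\emptyset$. \qed

\begin{cor}\label{affine.cor}
Let $W_i=\spec A_i$ be charts that cover $X$ and $B_i\subset A_i$ the invariants.
Then $X/R$ exists iff every $A_i$ is integral over $B_i$. In this case the
$\spec B_i$ form an \'etale cover of $X/R$, whose pull-back to $X$ is given by
the $W_i$.
\end{cor}

Proof. If $X/R$ exists, everything follows from (\ref{descent.lem}.1) and
(\ref{etale.say}.3). For the converse, by (\ref{descent.lem}.3) we may assume that
$X=\spec A$ where $A$ is integral over $B$. We need to show that two geometric
points $x,y$ with the same image in $\spec B$ are equivalent. As in
\cite[Lem.17]{kol12}, we use idempotents.

Invariants commute with flat base change, so we may assume that $B$ is strictly
Henselian and that $x,y$ are in the closed fiber $X_0$. This is a zero dimensional
affine scheme whose residue fields are purely inseparable over that of $B$. Assume
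that $x\not\sim y$. By (\ref{chart.prop}), the complement in $X_0$ of the class of
$y$ has a chart around $x$. Its image is invariant, open and quasi-compact, hence
also closed. Since $A$ and $\Gamma$ are integral over a Henselian local ring,
idempotents lift uniquely from their closed fibers. We get an idempotent $e\in A$
such that $e(x)=1$, $e(y)=0$ and $\sigma_1^*e=\sigma_2^*e$. This is impossible since
$B$ is local. \qed

\section{Quotients in positive and mixed characteristic}\label{mixed.sec}

We start with a variant of results of \cite{kol97} and \cite{wit22} on universal
homeomorphisms. A ring map is called a universal homeomorphism if it induces one
on spectra. For an integral extension this means injectivity on geometric points.

\begin{lem}\label{power.lem}
Let $C\subset D$ be rings.
\begin{enumerate}
\item If $C\subset D$ is a finite universal homeomorphism and $C_\q=D_\q$, then
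every $d\in D$ has a power in $C$.
\item If the abelian group $D/C$ is torsion free and $C_\q\subset D_\q$ is a
universal homeomorphism, then $D$ is integral over $C$.
\end{enumerate}
\end{lem}

Proof. In case (1), $D/C$ is killed by an integer $\prod p^{k_p}$, so $C$ is the
intersection of the finitely many rings $C+p^{k_p}D$. Since $C/pC\to D/pD$ is a
universal homeomorphism, $d^{p^j}\in C+pD$ for some $j$ \cite[Tag 0CNF]{stacks}.
Then $d^{p^{j+k}}\in C+p^{k+1}D$ for every $k$, and (1) follows.

In case (2), the torsion ideal of $D$ is contained in $C$, so we may assume that
$D\subset D_\q$. By \cite[Tag 0CND]{stacks}, every element of $D$ is contained in
the top of a tower $C_\q=E_0\subset\cdots\subset E_r\subset D_\q$ where
$E_i=E_{i-1}[b_i]$ and $b_i^2,b_i^3\in E_{i-1}$. Set $D_i:=D\cap E_i$. Then $D_0=C$,
and it is enough to show that $D_i$ is integral over $D_{i-1}$.

Write $d\in D_i$ as $d=c+u$ where $c\in E_{i-1}$ and $u\in b_iE_{i-1}$. Note that
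$u^2E_i\subset E_{i-1}$. Choose $N\geq1$ such that $Nu\in D$. Expanding
$c^N=(d-u)^N$, we see that
$$
d^N-(Nu)d^{N-1}\in D_{i-1}\qtq{and}(Nu)^2\in D_{i-1}.
$$
Thus $d$ is integral over $D_{i-1}$. \qed

\begin{prop}\label{mixed.prop}
Let $R\rightrightarrows\spec A$ be a finite relation. If $A_\q$ is integral over
$B_\q$, then $A$ is integral over $B$.
\end{prop}

Proof. We use induction on the length of a stratification (\ref{strat.lem}). Write
$Z:=Z_1=\spec A_Z$, with the reduced structure. Its ring of invariants $B_Z$
contains the image of $B$. So the assumption holds for $Z$, and $A_Z$ is integral
over $B_Z$ by induction.

Let $\pi:X'=\spec A'\to X$ and $G$ be as in (\ref{cover.say}). Let $D\subset A'$ be
the ring of functions $d$ such that $d(x')=d(x'')$ for all geometric points with
$\pi(x')\sim\pi(x'')$. Let $C\subset D$ be the ring of those elements that have a
nonzero integer multiple in $\pi^*B$. We show that each of the inclusions
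$$
\pi^*B\subset C\subset D\subset A'
$$
is integral. This is sufficient since $\ker\pi^*$ consists of nilpotents.
\medskip

{\it Step 1: $D\subset A'$.} Since $A'$ is reduced, (\ref{cover.say}.1--2) show that
$D$ consists of those $d\in (A')^G$ that satisfy the defining condition over $Z$.
Let $I\subset A'$ be the radical ideal of $\pi^{-1}(Z)$. Then $I^G\subset D$. If
$a\in A$ lifts an element of $B_Z$, then $\prod_{g}g(\pi^*a)$ is congruent to
$\pi^*a^{|G|}$ modulo $I$, hence it lies in $D$. It follows that $A'/I$, and so its
subring $(A')^G/I^G$, is integral over $D$. As $I^G\subset D$, the ring $(A')^G$ is
integral over $D$, and so is $A'$.
\medskip

{\it Step 2: $C\subset D$.} By assumption, $D_\q$ is integral over
$C_\q=\pi^*B_\q$. Take two geometric points of $\spec D_\q$ that agree on $C_\q$.
By Step 1 they lift to $X'$. By (\ref{affine.cor}), applied to $X_\q$, the lifts
have equivalent images in $X$, so they agree on $D$. Thus $C_\q\subset D_\q$ is a
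universal homeomorphism and (\ref{power.lem}.2) applies.
\medskip

{\it Step 3: $\pi^*B\subset C$.} We show that every $d\in C$ has a power in
$\pi^*B$. Since $d$ is constant on the geometric fibers of $\pi$, the extension
$\pi^*A\subset(\pi^*A)[d]$ satisfies the assumptions of (\ref{power.lem}.1). After
replacing $d$ by a power, we can thus write $d=\pi^*a$ and $md=\pi^*b$ where
$a\in A$, $b\in B$ and $m\geq1$.

The element $\nu:=b-ma$ is in $\ker\pi^*$, so $\nu^e=0$ for some $e$. If $N$ is
sufficiently divisible then $m^{-i}\binom Ni$ is an integer for $i<e$, and we can
define
$$
a_1:=\sum_{0\leq i<e}m^{-i}\binom Ni a^{N-i}\nu^i\in A.
$$
Then $\pi^*a_1=d^N$ and $m^Na_1=b^N$. The first equality shows that $a_1$ is constant
on the classes, so $\delta a_1$ is nilpotent. The second shows that
$m^N\delta a_1=0$. Hence, for sufficiently divisible $N'$, the binomial theorem
gives that
$$
(\sigma_1^*a_1)^{N'}=(\sigma_2^*a_1+\delta a_1)^{N'}=(\sigma_2^*a_1)^{N'}.
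$$
Thus $a_1^{N'}\in B$ and $d^{NN'}\in\pi^*B$. \qed

\begin{say}[Proof of (\ref{main.thm})]
If $X/R$ exists then so does $X_\q/R_\q$, by flat base change. Conversely, assume
that $X_\q/R_\q$ exists. By (\ref{chart.prop}), $X$ is covered by charts $\spec A$.
For each of them, $\spec A_\q$ is a chart of $X_\q$ with invariants $B_\q$. Thus
$A_\q$ is integral over $B_\q$ by (\ref{affine.cor}), and $A$ is integral over $B$
by (\ref{mixed.prop}). So $X/R$ exists, again by (\ref{affine.cor}). \qed
\end{say}

\begin{say}[Proof of (\ref{uniform.cor})]
If there is no bound, we can find groupoids $(A_i,\Gamma_i)$ as in the statement
and $a_i\in A_i$ that satisfy no monic equation of degree $\leq i$ over $B_i$. Set
$A:=\prod A_i$ and $\Gamma:=\prod\Gamma_i$. Then $\Gamma$ is generated by $n$
elements for both of its $A$-module structures.

For modules $M_i=A_i^n/N_i$ and $M'_i=A_i^n/N'_i$, the tensor product is the
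quotient of $A_i^{n^2}$ by the sum of $n$ copies of $N_i$ and $n$ copies of $N'_i$.
This description commutes with products over $i$. Hence
$\Gamma\otimes_A\Gamma=\prod(\Gamma_i\otimes_{A_i}\Gamma_i)$, and similarly for three
factors. So $\spec\Gamma\rightrightarrows\spec A$ is a finite groupoid, with
invariants $\prod B_i$. By (\ref{mixed.prop}), $(a_i)$ is integral over $\prod B_i$,
a contradiction. \qed
\end{say}

\section{Quotients of Noetherian spaces}\label{noeth.sec}

We prove (\ref{finite.thm}) and (\ref{char0.thm}) together, by studying a minimal
subscheme of $R$ for which finiteness fails. We repeatedly use the Eakin--Nagata
theorem \cite[Thm.3.7]{mat}: if a Noetherian ring is finite over a subring, then
the subring is Noetherian. The first lemma rests on the argument of the
Jacobson--Bourbaki theorem.

\begin{lem}\label{density.lem}
Let $C$ be a Noetherian ring, $B\subset C$ a subring, $Q$ a finite $C$-module and
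$\delta:C\to Q$ a $B$-linear map with kernel $B$. Let $\fq\subset B$ be a prime such
that $L:=B_\fq$ is a field and $F:=C_\fq$ is a finite, reduced $L$-algebra. Assume
that
\begin{enumerate}
\item the only ideals of $F$ that are stable under $\End_B(C)$ are $0$ and $F$, and
\item for every $b\in B\setminus\fq$, $\delta^{-1}(bQ)$ is a subring over which $C$
is finite.
\end{enumerate}
Then $C$ is finite over $B$.
\end{lem}

Proof. Let ${\mathcal E}\subset\End_L(F)$ be the $L$-algebra spanned by the image of
$\End_B(C)$. It contains $F$, so $F$ is a simple ${\mathcal E}$-module by (1). An
endomorphism that commutes with ${\mathcal E}$ is multiplication by some $f\in F$.
For every $\lambda\in\Hom_C(Q,C)$ we then have
$\lambda\delta(f)=f\cdot\lambda\delta(1)=0$. Since $F$ is a product of fields, this
gives that $\delta f=0$, that is, $f\in L$. By the density theorem,
${\mathcal E}=\End_L(F)$.

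Choose $b_0\in B\setminus\fq$ that kills the kernels of $C\to F$ and $Q\to Q_\fq$.
Let $c_i\in C$ give an $L$-basis of $F$, with coordinate functions
$\ell_i:F\to L\subset F$. There are $b_1\in B\setminus\fq$ and
$\theta_i\in\End_B(C)$ such that $\theta_i$ induces $b_1\ell_i$. For $c\in C$ we have
$b_0\theta_i(c)\in B$ and $b_0b_1c=\sum b_0\theta_i(c)c_i$. Thus
$$
b_0b_1C\subset\textstyle{\sum}_iBc_i.
\eqno{(\ref{density.lem}.3)}
$$
Consequently $b_0b_1Q$ is also contained in a finite $B$-submodule of $Q$.

Choose an $L$-linear map $h:Q_\fq\to F$ such that $\delta h\delta=\delta$. By the
last remark, $b_0b_1$ has a multiple $b\in B\setminus\fq$ such that $b\,h(Q)$ lies in
the image of $C$. Assume that $\delta c=b^2u$ for some $c\in C$ and $u\in Q$, and let
$c'\in C$ map to $b\,h(u)$. Then $\delta c'=bu$ in $Q_\fq$, so $\delta(bc')=b^2u$ in
$Q$ and $c-bc'\in B$. This shows that $\delta^{-1}(b^2Q)\subset B+bC$. By (2), $C/bC$
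is finite over $B$, and we conclude by (\ref{density.lem}.3). \qed

\begin{lem}\label{extend.lem}
Let $C$ be a Noetherian ring, $C\to K$ a map to a field of characteristic 0 and
$N'\subset N$ finite $C$-modules. Then every differential operator $N'\to K$ extends
to a differential operator $N\to K$. If the first is linear over a subfield
$k\subset C$, then the extension can be chosen $k$-linear.
\end{lem}

Proof. We may localize at $\fp:=\ker[C\to K]$. The operator vanishes on $\fp^iN'$ for
some $i$. By the Artin--Rees lemma, it factors through the image $\bar N'$ of $N'$ in
$N/\fp^jN$ for some $j$. Choose a coefficient field of $C/\fp^j$ that contains $k$,
and a retraction $N/\fp^jN\to\bar N'$ that is linear over this field. The retraction
is a differential operator of order $<2j$, and we compose with it. \qed

\begin{prop}\label{noeth.prop}
Let $A$ be Noetherian and $R\rightrightarrows X=\spec A$ a finite relation. Assume
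that $\Omega_{k(x)/B}$ is finite dimensional for every $x\in X$ of positive
characteristic, but $A$ is not finite over $B$.

Then there is an $x\in X$ of characteristic 0 and a nonzero vertical derivation
$v:k(x)\to K:=\overline{k(x)}$. If $B$ contains a field $k$, then $P$ in
(\ref{vert.defn}.1) can be chosen $k$-linear.
\end{prop}

Proof. For every ideal $J\subset\Gamma$, $\delta^{-1}(J)$ is a subring of $A$. Choose
$J$ maximal such that $A$ is not finite over it. We replace $\Gamma$ by $\Gamma/J$ and
$B$ by $\delta^{-1}(J)$. Now $R_0:=\spec\Gamma$ is only a nonempty closed subscheme
of $R$, but we have gained that
$$
\mbox{$A$ is finite over $\delta^{-1}(M)$ for every nonzero ideal $M\subset\Gamma$.}
\eqno{(\ref{noeth.prop}.1)}
$$
\medskip

{\it Step 1: $\Gamma$ is not reduced.} Assume that it is. The ideal
$\ker\sigma_1^*\cap\ker\sigma_2^*$ is radical and contained in $B$. After dividing by
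it, $A$ is reduced and $X=\sigma_1(R_0)\cup\sigma_2(R_0)$. In this step, classes refer
to the equivalence relation generated by $R_0$. They are finite since $R_0\subset R$.

The dimension of the closure of a point, taken as an ordinal if it is infinite, is
preserved by finite morphisms. Hence the class $\Sigma\subset X$ of a generic point of
maximal dimension consists of generic points. Set $F:=\prod_{x\in\Sigma}k(x)$. Let $E$
be the product of the residue fields of $R_0$ at the points of
$\sigma_1^{-1}(\Sigma)=\sigma_2^{-1}(\Sigma)$. These are nonzero localizations of $A$
and $\Gamma$. Since $\Sigma$ is a single class, $L:=\ker[\delta:F\to E]$ is a field.

Set $\bar F:=\prod_{x\in\Sigma}\overline{k(x)}$. The classes of the geometric points
$\spec\overline{k(x)}\to X$, $x\in\Sigma$, have the same size $n$. By numbering their
elements we get ring maps $\phi_1,\dots,\phi_n:F\to\bar F$, where $\phi_1$ is the
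inclusion. Equivalent points are joined by chains in $R_0$ and the $\sigma_i$ are
finite, so the ring $A'$ generated by the $\phi_i(A)$ is finite over $A$. For
$f\in F$, the coefficients of
$$
\chi_f(T):=\textstyle{\prod}_i\bigl(T-\phi_i(f)\bigr)
$$
lie in the finite $F$-algebra $FA'$ and are Galois invariant. Thus there is an $e$,
independent of $f$, such that $\chi_f^e\in F[T]$. (Here $e=1$ in characteristic 0, and
otherwise $e$ is a power of the characteristic.) The value of $\chi_f^e$ at a geometric
point depends only on its class, so in fact $\chi_f^e\in L[T]$.

In particular, the elements of $F$ have bounded degree over $L$. So, for $x\in\Sigma$,
the field $k(x)$ is purely inseparable of bounded exponent over a finite, separable
extension of $L$. Since $\Omega_{k(x)/L}$ is finite dimensional, $F$ is finite over $L$.

Set $\fq:=\ker[B\to L]$. We claim that every ideal $\fa\subset A$ with $\fa F=F$ meets
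$B\setminus\fq$. We may shrink $\fa$ so that it vanishes on both images of every
irreducible component of $R_0$ whose generic point does not lie over $\Sigma$. Then an
element of $\fa$ is in $B$ as soon as its image in $F$ is in $L$. Choose $f_0\in A$ and
$f_1\in\fa$, both invertible in $F$, such that $f_0(A'\cap F)$ lies in the image of $A$.
Set
$$
f:=f_0f_1\qtq{and} l:=\textstyle{\prod}_i\phi_i(f)^e\in L\setminus\{0\}.
$$
Then $l/f\in A'\cap F$, so $l=f_1\cdot f_0(l/f)$ is the image of an element of $\fa$.
This proves the claim. It implies that $A_\fq=F$, $\Gamma_\fq=E$ and $B_\fq=L$.

We apply (\ref{density.lem}) to $\delta:A\to\Gamma$. Condition (2) holds by
(\ref{noeth.prop}.1). To check (1), let $\epsilon\in F$ be an idempotent other than $0$
and $1$. There are $r\in\spec E$ and $i\in\{1,2\}$ such that $\epsilon$ is $0$ at
$\sigma_i(r)$ and $1$ at $\sigma_{3-i}(r)$. Then $\delta\epsilon$ is nonzero at $r$. So
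there is a $\lambda:\Gamma\to A$, linear for the module structure given by $\sigma_i$,
such that $\lambda\delta(\epsilon)$ is nonzero at $\sigma_i(r)$. Thus $\epsilon F$ is not
stable under $\lambda\delta\in\End_B(A)$. We conclude that $A$ is finite over $B$, a
contradiction.
\medskip

{\it Step 2: Construction of $v$.} By Step 1, there is a nilpotent ideal
$M\subset\Gamma$ that is isomorphic to $\Gamma/{\mathfrak P}$ for a prime
${\mathfrak P}$. Then $M\subset{\mathfrak P}$, so $M^2=0$. Set $C:=\delta^{-1}(M)$. By
(\ref{noeth.prop}.1), $A$ is finite over $C$, hence $C$ is Noetherian. We view $\Gamma$
as a finite $C$-module using $\sigma_1^*$. The formula
$$
\delta(ca)=\sigma_1^*(c)\,\delta(a)+\delta(c)\,\sigma_2^*(a)
$$
shows that $\delta:A\to\Gamma$ is a differential operator of $C$-modules, that
$\delta:C\to M$ is a derivation and that $\delta$ induces a $C$-linear injection
$A/C\to\Gamma/M$.

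Let $\fp\subset C$ be the preimage of ${\mathfrak P}$. Since $\fp M=0$, the restriction
of $\delta$ to $\fp$ is $C$-linear and $\fp^2\subset B$. We get a derivation
$$
\bar\delta:\bar C:=C/\fp\longrightarrow Q:=M/\delta(\fp)
$$
whose kernel is the image $\bar B$ of $B$. Note that $\bar C$ is not finite over
$\bar B$. Otherwise $C/\fp^2$ would be finite over $B$, hence so would $C$ and $A$. On
the other hand, if $c\in C\setminus\fp$ then $cM\neq0$. By (\ref{noeth.prop}.1), the ring
$\delta^{-1}(cM)$ is then Noetherian and $C$ is finite over it. Therefore
$$
\mbox{$\bar C$ is finite over $\bar\delta^{-1}(cQ)$ for every nonzero $c\in\bar C$.}
\eqno{(\ref{noeth.prop}.2)}
$$

From now on let $L\subset F$ denote the quotient fields of $\bar B\subset\bar C$. Pick
$x\in X$ over $\fp$; the extension $k(x)/F$ is finite.

Assume that $F$ has characteristic $p>0$. Then $\bar C^p\subset\bar B$, so
$F=\bar C\otimes_{\bar B}L$ and $F^p\subset L$. The kernel of
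$\Omega_{F/L}\otimes_Fk(x)\to\Omega_{k(x)/L}$ is finite dimensional since $k(x)/F$ is
finite \cite[Thm.26.10]{mat}. Thus $\Omega_{F/L}$ is finite dimensional and $F/L$ is
finite. By (\ref{noeth.prop}.2) and (\ref{density.lem}) with $\fq=0$, $\bar C$ is finite
over $\bar B$, a contradiction. So $F$ has characteristic 0.

Let $Q_0\subset Q$ be the $\bar C$-torsion submodule and choose $c\neq0$ that kills it.
Then $cQ\cap Q_0=0$. If $\bar\delta(\bar C)\subset Q_0$ then
$\bar\delta^{-1}(cQ)=\bar B$, which contradicts (\ref{noeth.prop}.2). Hence there is a
$C$-linear map $\lambda:Q\to F$ such that $v:=\lambda\bar\delta$ is a nonzero derivation.
It extends uniquely to $F$, and then to $k(x)$.
\medskip

{\it Step 3: $v$ is vertical.} By (\ref{extend.lem}), the composite $M\to Q\to F\subset K$
extends to a differential operator of $C$-modules $P_1:\Gamma\to K$. The differential
operator
$$
A\to K,\qquad a\mapsto v\bigl(a(x)\bigr)-P_1(\delta a)
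$$
vanishes on $C$, so it is defined on the submodule $A/C$ of $\Gamma/M$. Again by
(\ref{extend.lem}), it extends to $P_2:\Gamma/M\to K$. Then $P:=P_1+P_2$ satisfies
(\ref{vert.defn}.1). If $k\subset B$, all these operators can be chosen $k$-linear.

Finally, the $K$-linear extension of $P$ to $\Gamma\otimes_\z K$ vanishes on the ideal
generated by a power of $\ker[C\otimes_\z K\to K]$. Since $\Gamma$ is finite over $C$,
this ideal contains a product of powers of the ideals of finitely many $K$-points of
$R_0$. Thus $P\in\diff(R_0)\subset\diff(R)$. \qed

\begin{say}[Proof of (\ref{finite.thm}) and (\ref{char0.thm})]
Assume that $X/R$ exists and let $\spec A$ be a chart. By (\ref{vert.defn}.1), a
vertical derivation vanishes on the image of $B$. Since $A$ is integral over $B$ and $K$
has characteristic 0, the derivation is zero.

In (\ref{finite.thm}), the implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are
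clear. If (3) holds then, by (\ref{noeth.prop}) and the above, every chart is finite over
its invariants. So $q$ is finite by (\ref{affine.cor}).

It remains to prove the sufficiency in (\ref{char0.thm}). If every vertical derivation is
zero then, by (\ref{noeth.prop}), every chart of $X_\q$ is finite over its invariants.
Thus $X_\q/R_\q$ exists by (\ref{affine.cor}), and $X/R$ exists by (\ref{main.thm}). \qed
\end{say}

\section{Reduction modulo primes}\label{family.sec}

\begin{say}[Proof of (\ref{family.thm})]
We may assume that $S=\spec\Lambda$ is affine. Finitely many charts cover $X$, and their
fibers are charts that cover the $X_s$. So, by (\ref{affine.cor}), we may assume that
$X=\spec A$ where $A$ is of finite type over $\Lambda$.

If $X_\eta/R_\eta$ exists, then the generators of $A$ are integral over $B_\eta$. After
shrinking $S$, they are integral over $B$. Thus $A$ is generated as a $B$-module by, say,
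$N$ elements. Then $A_s$ is generated by $N$ elements over the invariants of $R_s$, for
every $s$. After inverting $N!$ we obtain (1).

Assume that $X_\eta/R_\eta$ does not exist. By (\ref{noeth.prop}), we have a point
$x\in X_\eta$, a nonzero derivation $v:k(x)\to K=\overline{k(x)}$ and a $\Lambda$-linear
$P\in\diff(R)$ satisfying (\ref{vert.defn}.1). Let $\bar A$ be the image of $A$ in $k(x)$.
By Taylor's formula, a $\Lambda$-linear differential operator at a point $r\in R(K)$ maps
$\Gamma$ into a finite module over the image of $r^*:\Gamma\to K$. Hence $P(\Gamma)$ is
contained in a finitely generated $\bar A$-algebra $E\subset K$. After inverting an element
of $E$, we may assume that $\spec E$ is \'etale over the smooth locus of
$\spec\bar A\to S$, and that $v(a_0)$ is a unit of $E$ for some $a_0\in\bar A$. Let $S^0$
be the image of $\spec E$ in $S$; it is open and dense.

For $s\in S^0$, choose a generic point of $\spec E_s$. Let $K'$ be its residue field and
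$x'\in X_s$ its image. The local ring of $\spec\bar A_s$ at $x'$ is the field $k(x')$, so
$v:\bar A\to E$ induces a nonzero derivation $v':k(x')\to K'$. Now (\ref{vert.defn}.1) is an
equality of $\Lambda$-linear maps $A\to E$, hence it remains valid over $s$. Thus $v'$
vanishes on every invariant of $R_s$. Therefore $k(x')$ is not separable algebraic over the
field generated by the values of the invariants. By (\ref{affine.cor}), $X_s/R_s$ does not
exist if $s$ has characteristic 0. In positive characteristic it exists by
(\ref{main.thm}), and the residue field extension at $x'$ is inseparable. \qed
\end{say}

\begin{rem}
If $X$ and $R$ are affine and of finite type over $\q$, then the existence of $X/R$ can be
decided by an algorithm. Indeed, existence is certified by monic equations with invariant
coefficients for the generators of $A$. By (\ref{char0.thm}), non-existence is certified by
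an identity (\ref{vert.defn}.1) with $v\neq0$. Such an identity is defined over a finitely
generated field $K_0$, and it is an equality of linear forms on a finite dimensional
quotient of $A\otimes K_0$. Both kinds of certificates can be enumerated and checked, and
exactly one kind exists.
\end{rem}

\end{document}
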